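\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\vv{{\underline{v}}}
\def\uu{{\underline{u}}}
\def\ww{{\underline{w}}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\OO{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\wt{\widetilde}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}

\title{Poincar\'e series and topology of collections of valuations
on normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A collection of plane valuations without curve valuations of rank one is
known to be determined topologically by its Poincar\'e series. We extend this
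to all normal complex surface singularities. For $s$ valuations the series
leaves at most $(s+1)^c$ topological types, where $c$ depends only on the
resolution graph of the surface. On a rational singularity the number of types
is bounded independently of $s$, and the type is unique once the values of the
exceptional components are given; for the plane this is the known theorem.
On non-rational singularities the number of types can grow as an arbitrarily
high power of $s$.
\end{abstract}

Campillo, Delgado and Gusein-Zade proved in \cite{FAOM} that the topology of a
collection of divisorial valuations on $\OO_{\C^2,0}$ can be recovered from its
Poincar\'e series. With Hernando they extended this to all collections
containing no curve valuations of rank one, convergent or formal
\cite[Theorem~2]{CDGH}. If such valuations are allowed, infinitely many types
may share one series \cite{FAOM}.

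Less is known on singular surfaces. Cutkosky, Herzog and Reguera \cite{CHR}
showed that the collection of {\em all} the components of a resolution has a
series which determines the resolution graph. On the singularity $E_8$ the
series determines a divisorial collection under a restriction on its position,
but there are two topologically different divisorial valuations with the same
series \cite{E8}. For the other rational double points, results of this kind
were obtained in \cite{Weil} for a different invariant, the Weil--Poincar\'e
series. The proofs in \cite{FAOM, CDGH, E8, Weil} read the graph from a product
of binomials. In general the Poincar\'e series is not such a finite product,
and it is not a topological invariant.

Here we consider the usual Poincar\'e series on an arbitrary normal surface
singularity, for valuations of all the kinds allowed in
\cite[Theorem~2]{CDGH}. Because of the example on $E_8$, the question is how
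many topological types can share a series. The main result
(Theorem~\ref{main}) is that, for $s$ valuations, there are at most $(s+1)^c$
of them. The constant depends only on the resolution graph of the surface, and
not on the series. For rational singularities there is a bound which does not
depend on $s$ either (Theorem~\ref{rational}). For arbitrary singularities no
such bound exists, and the exponent $c$ cannot be taken universal
(Theorem~\ref{sharp}). Theorem~\ref{exact} gives two situations in which the
type is unique. The first contains \cite[Theorem~2]{CDGH}; the second extends
the result of \cite{CHR} on good resolutions. We use no formula for the series.
Instead we compare two collections one blowing-up at a time.

\section{Poincar\'e series of a collection of valuations}

Let $(X,0)$ be a germ of a normal complex surface, possibly smooth, with local
ring $(\OO,\m)$. All valuations below are centred at the origin and have
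trivial kernel. We call a valuation {\em admissible} unless it is
non-divisorial with group of values $\Z$ (a formal curve valuation). For the
plane this excludes exactly the types I.1 and I.2 of \cite{CDGH}. A
{\em collection} will always mean a sequence $v_1,\ldots,v_s$ of admissible
valuations. Their groups of values are denoted by $G_1,\ldots,G_s$.

For $\ww\in\prod G_i$ and $I\subset I_0=\{1,\ldots,s\}$ put
\begin{gather*}
J_i(w_i)=\{f\in\OO: v_i(f)\ge w_i\},\qquad J(\ww)=\bigcap_i J_i(w_i),\\
J^{+I}(\ww)=\{f\in J(\ww): v_i(f)>w_i \mbox{ for } i\in I\}.
\end{gather*}

\begin{definition}
(\cite{CDGH}) The Poincar\'e series of the collection is
$P=\sum p(\ww)\,\underline{t}^{\,\ww}$, where
$p(\ww)=\sum_{I\subset I_0}(-1)^{\#I}\dim J^{+I}(\ww)/J^{+I_0}(\ww)$.
\end{definition}

Two collections have the same series if this is so for some identification of
their ordered groups of values. No normalization is assumed. We shall also use
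the Hilbert function $h(\ww)=\dim\OO/J(\ww)\le\infty$ and the semigroup of
values $S=\{\vv(f): f\in\OO\setminus\{0\}\}$, where $\vv=(v_1,\ldots,v_s)$.

\section{Valuations on a normal surface singularity}\label{sec:val}

Fix a resolution $X_0\to X$ whose exceptional fibre is a non-empty simple normal
crossing divisor $E=\sum_{\sigma\in\Gamma}E_\sigma$, with two components meeting
in at most one point. The symbol $\Gamma$ also denotes its dual graph, weighted
by genera and self-intersection numbers. A {\em model} is a surface $Y$
obtained from $X_0$ by finitely many blowing-ups of points. We regard models as
schemes over $\OO$.

A point of the exceptional divisor of $Y$ is {\em free} if it lies on only one
component. A {\em curve} is an effective divisor without exceptional
components. Each irreducible curve meets the exceptional divisor at one point
and is analytically irreducible there. A {\em curvette} is a smooth irreducible
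curve transversal to the exceptional divisor at a free point.

A {\em cycle} is a rational combination $l=\sum l_\sigma E_\sigma$ of
exceptional components. It is {\em antinef} if $l\cdot E_\sigma\le0$ for all
$\sigma$. Cycles are identified with their pull-backs to higher models. Define
$E_\tau^*$ by $E_\tau^*\cdot E_\sigma=-\delta_{\tau\sigma}$. All its
coefficients are positive; let $m_\tau$ be the one at $E_\tau$. For a curve $R$
let $R^*=R+\sum(R\cdot E_\sigma)E_\sigma^*$ be its pull-back in the sense of
Mumford. For $f\in\OO\setminus\{0\}$ write $\dv f=l(f)+\wt f$, with $l(f)$ a
cycle and $\wt f$ a curve. Then $\dv f=\wt f^{\,*}$, and so
\begin{equation}\label{cost}
l(f)_\tau\ge(\wt f\cdot E_\tau)\,m_\tau .
\end{equation}
For an antinef cycle $l$ one has
\begin{equation}\label{maxpr}
l\ge (l_\tau/m_\tau)E_\tau^* .
\end{equation}
Indeed, let $z=z^+-z^-$ be the difference of the two sides. Then $z^-$ does not
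contain $E_\tau$, so $0\ge z\cdot z^-\ge-(z^-)^2$ and $z^-=0$.

For an effective integral cycle $l$ put $A(l)=H^0(\OO_Y(-l))\subset\OO$.

\begin{lemma}\label{coh}
There is $c_Y\ge0$, depending only on the graph of $Y$ and equal to $0$ if $X$
is rational, for which the following statements hold.
\begin{enumerate}
\item A line bundle of degree at least $c_Y$ on each component is globally
generated and has $H^1=0$.
\item If $Z$ is an effective integral divisor with $-Z\cdot E_\sigma\ge c_Y$
for all $\sigma$, then $Z+R=\dv f$ for some $f\in\OO$ and some curve $R$
missing any prescribed finite set of points.
\item For a line bundle $L$, the number $h^1(L)$ is bounded in terms of the
graph of $Y$ and of a lower bound for the degrees of $L$.
\item $\dim\OO/A(l)=-\frac12\,l\cdot(l+K_Y)+h^1(\OO_Y)-h^1(\OO_Y(-l))$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any resolution $H^1(L)=0$ if $L\cdot E_\sigma\ge K\cdot E_\sigma$ for all
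$\sigma$ \cite{Laufer}. Applying this on $Y$ and on the blowing-up of $Y$ at an
arbitrary point, one gets 1 for any $c_Y\ge\max K_Y\cdot E_\sigma+2$. The
rational case is \cite[Theorem~12.1]{Lipman}. For 2 take a general section of
$\OO_Y(-Z)$. For 3 choose an effective integral cycle $z$, depending only on
the given data, such that 1 applies to $L(-z)$. Then $H^1(L)=H^1(L|_z)$, and
$L|_z$ is filtered by a fixed number of line bundles on components, with
degrees bounded from below. Finally, 4 follows from the cohomology sequence of
$0\to\OO_Y(-l)\to\OO_Y\to\OO_l\to0$.
\end{proof}

Call a cycle $z$ {\em large} if $-z\cdot E_\sigma>c_Y$ for all $\sigma$. Large
integral cycles span the space of cycles. On $X_0$ we fix, depending only on
$\Gamma$, a finite set $H$ of large cycles representing all the classes of
$\bigoplus\Z E_\sigma^*$ modulo integral cycles. We also fix an integral cycle
$a$ such that $a-\eta$ is large, hence effective, for all $\eta\in H$. For any
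curve $R$, Lemma~\ref{coh} on $X_0$ gives a function $f$ with
\begin{equation}\label{move}
\dv f=R^*+\eta+R_1 .
\end{equation}
Here $\eta\in H$ depends only on the intersection numbers of $R$ with the
components, and the curve $R_1$ misses any prescribed finite subset of $X_0$.

The {\em depth} of a component $E_\tau$ is the least number of blowing-ups of
$X_0$ needed to create it. Let $C_0$ be the image in $X_0$ of a curvette at
$E_\tau$, let $\mu_j\ge1$ be its multiplicities at the points of these
blowing-ups, and let $\xi=C_0^*-C_0$. Then
\begin{equation}\label{noether}
m_\tau=\xi\cdot C_0+\sum\mu_j^2,\qquad 2\delta(C_0)=\sum\mu_j(\mu_j-1),
\end{equation}
where $\delta$ is the delta invariant. The number $\xi\cdot C_0=-\xi^2$ is a
positive definite quadratic form in the numbers $C_0\cdot E_\sigma$, while
$a_\tau=a\cdot C_0$ is linear in them. Hence there is $N=N(\Gamma)\ge1$ such
that
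\begin{equation}\label{deep}
m_\tau>a_\tau\quad\mbox{for each component of depth at least }N.
\end{equation}

The centre of a valuation $v$ on a model is a component or a point. For a
$\Q$-divisor $Z$, the value $v(Z)\in G\otimes\Q$ is defined by local equations
at the centre. If the centre $q$ is blown up, the new component gets the value
$v(\m_q)$ and the values of the components through $q$ decrease by $v(\m_q)$.
If $q=E_\sigma\cap E_\rho$, then $v(\m_q)=\min\{v(E_\sigma),v(E_\rho)\}$.

Let the centre $q\in E_\sigma$ be a free point and let $e=v(E_\sigma)$. We
recall what the classification of plane valuations \cite{Spiv} gives for
admissible $v$. Among the curvettes at $q$ there is one, $\{y=0\}$, of maximal
value. We call this value $\beta$ the {\em contact} of $v$ at $q$. If
$\beta>e$, the next centre is free with contact $\beta-e$. If $\beta<e$, every
curvette at $q$ has value $\beta$. Write $E_\sigma=\{x=0\}$. There are three
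cases.
\begin{itemize}
\item $\beta\in\Z e$. Then $v$ is divisorial with group $\Z e$, and its divisor
appears after $\beta/e$ blowing-ups at free points.
\item $\beta\notin\Q e$. Then $v$ is monomial in $x,y$.
\item $\beta=(b/n)e$ with $\gcd(b,n)=1$, $n\ge2$. Then the Euclidean algorithm
leads to the divisor $E_\tau$ of the monomial valuation with weights $(n,b)$.
One has $v(E_\tau)=e/n$, and the centre is $E_\tau$ or a free point of it.
\end{itemize}
Thus $v$ is divisorial, or monomial on some model, or the third case occurs
infinitely often. In each situation the germs of bounded multiplicity at a
centre have bounded values. In the last one, this is because their strict
transforms pass through boundedly many centres. Therefore:
\begin{equation}\label{cofinal}
\mbox{for each $k$, the elements of sufficiently large value lie in }\m_q^k.
\end{equation}
The same holds in $(\OO,\m)$, since a divisorial valuation is bounded by a
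multiple of the $\m$-adic order \cite{Izumi}.

\begin{definition}
Starting from $X_0$, blow up repeatedly all the points which are centres of the
valuations $v_i$. Each of these points creates a component. Two collections, on
germs with the same graph $\Gamma$, have the same {\em topological type} if
there is a bijection between their sets of points which, together with the
identity of $\Gamma$, preserves the relations ``$q$ lies on $E_\sigma$'',
``$q$ is a centre of $v_i$'' and ``$E_\sigma$ is a centre of $v_i$''.
\end{definition}

So the type consists of the partially ordered dual graph of the minimal
resolution of the collection over $X_0$ and of the divisors, or sequences of
divisors, attached to the valuations. For the plane these are the data
recovered in \cite{CDGH}.

\section{Poincar\'e series and the semigroup of values}

\begin{lemma}\label{max}
Let $K'\subset K$ be ideals of $\OO$ with $\dim K/K'<\infty$, and let
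$f\in K\setminus K'$. Then an admissible valuation $v$ attains a maximum on
$f+K'$.
\end{lemma}

\begin{proof}
Otherwise take a strictly increasing sequence $u_n$ cofinal in $v(f+K')$ and
put $Q=\bigcap J(u_n)$. We claim that, for each $k$, one has
$J(u_n)\subset Q+\m^k$ for large $n$. If the sequence is unbounded, this is
(\ref{cofinal}). If it is bounded, some ideal $J(w)$ has infinite colength, so
$v$ is the rank two valuation of a curve with prime ideal $\mathfrak p$. Then,
for large $n$, $u_n=(j,k_n)$ with $k_n\to\infty$, and $Q=\mathfrak p^{(j+1)}$.
The module $M=\mathfrak p^{(j)}/\mathfrak p^{(j+1)}$ is a fractional ideal of
the branch, and $\m^kM$ contains all its elements of high order. This proves
the claim.

By the Artin--Rees lemma in $\OO/Q$, we have $K\cap(Q+\m^k)\subset K'+Q$ for
large $k$. So $f+K'$ contains an element of $Q$. It is non-zero and its value
exceeds all the $u_n$, a contradiction.
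\end{proof}

For divisorial filtrations the next statement is known; cf.\ \cite{Nemethi}.

\begin{proposition}\label{hilb}
The Poincar\'e series determines $h$, $S$ and the series of each $v_i$.
\end{proposition}

\begin{proof}
Put $d_i(\ww)=\dim J(\ww)/J^{+i}(\ww)$. For $k\ne i$ this is the dimension of
the image of $K\cap J_k(w_k)$ in $K/K'$, where $K=\bigcap_{j\ne k}J_j(w_j)$ and
$K'=\{f\in K: v_i(f)>w_i\}$. By Lemma~\ref{max}, as a function of $w_k$ it is
a finite sum of characteristic functions of half-lines $\{w_k\le u\}$. So it is
the sum of its jumps at the points $u_k\ge w_k$. The same is true if some of
the other inequalities are made strict. Since
$p(\uu)=\sum_{I\not\ni i}(-1)^{\#I}\dim J^{+I}(\uu)/J^{+I\cup\{i\}}(\uu)$,
iteration over $k$ gives
$$
d_i(\ww)=\sum_{\uu\ge\ww,\ u_i=w_i}p(\uu).
$$
Now $h(\ww)=\sum_i\sum_{u<w_i}d_i(w_1,\ldots,w_{i-1},u,0,\ldots,0)$. A vector
$\ww$ lies in $S$ if and only if all $d_i(\ww)$ are positive. The coefficients
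of the series of $v_i$ are $d_i(0,\ldots,w_i,\ldots,0)$.
\end{proof}

For $\uu\in S$ let $\uu^{(i)}$ be the value of a general element of
$J^{+i}(\uu)$. It is the least element of $S$ which is $\ge\uu$ and has a
greater $i$-th coordinate. One has $h(\uu^{(i)})>h(\uu)$ if $h(\uu)$ is finite.
Hence an element $\ww\in S$ with $h(\ww)\le c$ is reached from $0$ in at most
$c$ steps $\uu\mapsto\uu^{(i)}$: at each step one takes any $i$ with $u_i<w_i$.

We call $(v_i(E_\sigma))_{i,\sigma}$ the {\em matrix} of the collection on a
model.

\begin{lemma}\label{matrix}
If $P$ and the graph of a model $Y$ are given, there are at most $(s+1)^c$
possibilities for the matrix on $Y$, where $c$ depends only on this graph.
\end{lemma}

\begin{proof}
The matrix is determined by the vectors $\vv(z)$ for $z$ in a basis consisting
of large integral cycles. By Lemma~\ref{coh}, $\vv(z)\in S$, and
$h(\vv(z))\le\dim\OO/A(z)$ is bounded in terms of the graph. It remains to
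count the sequences of steps.
\end{proof}

\section{Comparison of two collections with the same series}\label{sec:comp}

Let $\{v_i\}$ and $\{v_i'\}$ be collections with the same series, on germs $X$
and $X'$ with the same graph $\Gamma$. Models $Y$ and $Y'$ are {\em matched} if
they are obtained by combinatorially identical sequences of blowing-ups and the
matrices on them are equal. We then use the same notation for their components
and cycles.

For one valuation $v$ let $l(w)$ be the cycle $l(f)$ of a general element
$f\in J(w)$. It is the minimum of the cycles of all the elements of $J(w)$.

\begin{lemma}\label{cycle}
Let $v=v_i$ and $v'=v_i'$. On matched models the difference $l(w)-l'(w)$ takes
finitely many values as $w$ runs through $G_i$.
\end{lemma}

\begin{proof}
Let $z$ be a large integral cycle and let $f\in J(w)$ be general. Choose $g$
with $l(g)=z$ such that $\wt g$ misses $\wt f$ and $v(g)=v(z)$. Put
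$\nu=\dim\OO/(J(w)+(g))$. Then
$\nu\le\dim\OO/(f,g)=\wt g\cdot l(w)=-z\cdot l(w)$. The map
$$
\OO/(J(w)+(g))\longrightarrow H^0(\OO_{\wt g})/H^0(\OO_{\wt g}(-l(w)))
$$
has a target of dimension $-z\cdot l(w)$. Its cokernel has dimension at most
$h^1(\OO_Y(-\wt g))=h^1(\OO_Y(z))$. So $\nu+z\cdot l(w)$ is bounded
independently of $w$.

On the other hand, $J(u)\cap(J(w)+(g))=J(w)+gJ(u-v(g))$ for $u<w$. With
Lemma~\ref{max} this gives $\nu=\sum_{u<w}\bigl(p(u)-p(u-v(z))\bigr)$, where
$p(u)$ are the coefficients of the series of $v$. This number is the same for
$v'$. Hence $z\cdot(l(w)-l'(w))$ is bounded for each large $z$.
\end{proof}

In the plane, the points where valuations separate were read from the semigroup
in \cite{Hilb}. The next lemma serves this purpose on any surface.

\begin{lemma}\label{centres}
On matched models, the centre of $v_i$ is a component if and only if that of
$v_i'$ is. The centres of $v_i$ and $v_k$ coincide if and only if those of
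$v_i'$ and $v_k'$ do.
\end{lemma}

\begin{proof}
The matrix shows which components contain a centre. So we only have to consider
a component $E_\sigma$ and its free points. Say that $v$, centred at a free
point $q\in E_\sigma$, is {\em degenerate} if $k\,v(\m_q)<v(E_\sigma)$ for all
$k$. In that case $v$ has rank two and $v(R)<v(E_\sigma)$ for every curve $R$.
Otherwise the values of curves are cofinal in $G$. If $\wt f\ge R$ and
$w=v(f)$, then $w-v(l(w))\ge v(R)$. Thus, for non-degenerate $v$,
\begin{equation}\label{unb}
w-v(l(w))\ \mbox{ is not bounded from above in }G.
\end{equation}
If instead $v$ is centred at $E_\sigma$, then $G\cong\Z$ and $w\le v(l(w))$.
Together with Lemma~\ref{cycle} this proves the first statement.

Suppose that $v_1'$, $v_2'$ have a common free centre $q'\in E_\sigma$, while
the centres $q_1$, $q_2$ of $v_1$, $v_2$ are different. Put
$e_i=v_i(E_\sigma)$.

Assume first that one of $v_1'$, $v_2'$, say $v_1'$, is degenerate. Take $f$
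such that $\wt f$ contains $q_1$ but not $q_2$, and let $n=l(f)_\sigma$. There
is a function $f'$ on $X'$ with the same values, so $v_1'(f')>ne_1$ and
$v_2'(f')=ne_2$. The first relation gives $l(f')_\sigma\ge n$. The second then
gives $l(f')_\sigma=n$ and $q'\notin\wt f'$. Hence $v_1'(f')=ne_1$, a
contradiction.

Now let both be non-degenerate, and let $l(w)$, $l'(w)$ refer to $v_1$, $v_1'$.
The function $\varphi(w)=\min\{u_2:\uu\in S,\ u_1\ge w\}$ is common to the two
collections. Fix a large integral cycle $z$. For general $f\in J_1(w)$ let $D$
be the part of $\wt f$ through $q_1$. Lemma~\ref{coh}, applied to $l(w)+z+D$,
gives
$$
\varphi(w)\le v_2(l(w)+z).
$$
By (\ref{unb}) and (\ref{cofinal}), for each $k$ there is $w$ such that, for
all non-zero $f'\in J_1'(w)$, the effective divisor $\dv f'-l'(w)$ has
multiplicity at least $k$ at $q'$. Then
$$
\varphi(w)\ge v_2(l'(w))+k\,v_2'(\m_{q'}).
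$$
For large $k$ these two inequalities contradict Lemma~\ref{cycle}.
\end{proof}

So the points $q\in Y$ and $q'\in Y'$ which are centres correspond to each
other. Let $I_q$ be the set of indices of the valuations centred at $q$. We say
that there is a {\em defect} at $q$ if $v_i(\m_q)\ne v_i'(\m_{q'})$ for some
$i\in I_q$. This can happen only at a free point. If there is no defect, the
blowing-ups at $q$ and $q'$ are again matched. Therefore {\em if $X_0$, $X_0'$
are matched and no defect is ever met when blowing up centres, the collections
have the same type.}

Consider a defect at $q\in E_\tau$. Exchanging the collections if necessary, we
assume that $\mu=v_i(\m_q)<v_i'(\m_{q'})\le e=v_i(E_\tau)$. Let $f$ be a
function such that $\wt f$ is a curvette near $q$, and let $f'$ be a function
on $X'$ with $\vv'(f')=\vv(f)$. The value $v_i(f)=l(f)_\tau e+\mu$ is not in
$\Z e$. So $\wt f'$ passes through $q'$ and $v_i'(\wt f')>\mu$. We get
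\begin{equation}\label{drop}
q'\in\wt f',\qquad l(f')_\tau<l(f)_\tau .
\end{equation}

Call $B\subset I_0$ a {\em test set} if each $\ww\in S$ with $w_k\ge v_k(a)$
for all $k\in B$ satisfies $\ww\ge\vv(a)$. This notion depends only on $P$ and
on the matrix on $X_0$. Intersecting the ideals $J_k(v_k(a))$ one at a time,
one finds a test set with at most $\dim\OO/A(a)$ elements. This number is
bounded in terms of $\Gamma$.

\begin{lemma}\label{defect}
Let there be a defect at $q\in E_\tau$.
\begin{enumerate}
\item The set $I_q$ meets every test set.
\item If $E_\tau$ has depth at least $N$, then for every $k\in I_q$ the
contacts of $v_k$ at $q$ and of $v_k'$ at $q'$ are different.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a curvette at $q$. By (\ref{move}) there is $f$ with
$\dv f=D+E_\tau^*+\eta+R_1$, where $R_1$ misses all the points of $X_0$ which
are centres or have been blown up. Let $f'$ be as above.

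1. Let $D'$ be the part of $\wt f'$ through $q'$, and let
$n=D'\cdot E_\tau\ge1$. Let $D''$ be a sum of $n-1$ curvettes at points of
$E_\tau$ which are not centres. Put
$$
Z=\dv f'-D'+D''-E_\tau^*.
$$
Then $v_k'(Z)=v_k(\eta)$ for $k\notin I_q$, and $v_i'(Z)<v_i(\eta)$ by
(\ref{drop}). The divisor $Z$ has zero intersection with all the components, so
it is the Mumford pull-back of a curve. The divisor $Z+a-\eta$ is integral
because $E_\tau^*+\eta$ is. Since $a-\eta$ is large, Lemma~\ref{coh} on $X_0'$
shows that $\ww=\vv'(Z+a-\eta)$ lies in $S$. We have $w_k=v_k(a)$ for
$k\notin I_q$ and $w_i<v_i(a)$. So no test set is disjoint from $I_q$.

2. Take $D$ with $v_k(D)$ maximal. By (\ref{drop}) and (\ref{deep}),
$l(f')_\tau<m_\tau+\eta_\tau<2m_\tau$. By (\ref{cost}), $\wt f'$ is a curvette
near $q'$. Since $v_k'(f')=v_k(f)$ and $l(f')_\tau<l(f)_\tau$, its value is
greater than $v_k(D)$.
\end{proof}

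\begin{theorem}\label{exact}
\begin{enumerate}
\item If $X$ is smooth or rational, then $\Gamma$, the Poincar\'e series and
the values $v_i(E_\sigma)$, $\sigma\in\Gamma$, determine the topological type
of the collection.
\item Let $X$ be arbitrary, and let the collection contain, under specified
indices, the divisorial valuations of all the components of $E$. Then the
Poincar\'e series determines $\Gamma$ and the topological type of the
collection.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Suppose there is a defect at $q\in E_\tau$. Among the integral antinef
cycles $l$ with $l\cdot E_\tau<0$ choose one with minimal $l_\tau$. Let $D$ be
a curvette at $q$. Since $c_Y=0$, there is $f$ with $\dv f=l+D+R$ and
$q\notin R$. By (\ref{drop}), the cycle $l(f')$ contradicts the choice of $l$.

2. As in \cite{CHR}, the numbers $\dim\OO/A(z)$ for large $z$ give the
intersection form and the canonical class, hence $\Gamma$ (Lemma~\ref{coh}).
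Let $B$ be the set of the specified indices. For large integral $z$, the vector
$\vv(z)$ is the least element of $S$ whose coordinates in $B$ are at least the
coefficients of $z$. So the matrix on $X_0$ is determined, and $B$ is a test
set. It is disjoint from every $I_q$, so by Lemma~\ref{defect} there are no
defects.
\end{proof}

\begin{remark}
For $X=\C^2$ let $X_0$ be the blowing-up of the origin. Then $\vv(E)$ is the
least non-zero element of $S$. So part 1 gives \cite[Theorem~2]{CDGH}.
\end{remark}

\section{The case of one valuation}

In this section ``bounded'' and $O(1)$ refer to constants depending only on
$\Gamma$. For a curvette $C$ at a component $E_\tau$, let $J_C(w)$ be the ideal
of functions of order at least $w$ on $C$, and let $h_C(w)$ be its colength.
As before, $C_0$ is the image of $C$ in $X_0$. The following estimate replaces
the exact formulae for delta invariants known on rational surfaces \cite{CLMN}.

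\begin{lemma}\label{delta}
For $w\ge m_\tau$ one has $h_C(w)=w-\delta(C_0)+\kappa+O(1)$, where $\kappa$
depends only on $\Gamma$ and on the numbers $C_0\cdot E_\sigma$,
$\sigma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\xi=C_0^*-C_0$ and $l=\lfloor\xi\rfloor$ on $X_0$. First,
\begin{equation}\label{force}
f\in J_C(m_\tau)\ \Longrightarrow\ l(f)_\tau\ge m_\tau .
\end{equation}
This is clear if $\wt f$ misses $E_\tau$, and follows from (\ref{cost})
otherwise. By (\ref{maxpr}) we get $J_C(w)\subset A(l)$.

The space $A(l)/J_C(w)$ embeds into the quotient of $H^0(\OO_{C_0}(-l))$ by the
elements of order at least $w$. By (\ref{noether}), $w-l\cdot C_0$ is not less
than the conductor $2\delta(C_0)$ of the plane branch $C_0$. So this quotient
has dimension $\lceil w\rceil-l\cdot C_0-\delta(C_0)$. The cokernel of the
embedding has dimension at most $h^1(\OO_{X_0}(-l-C_0))$. This is bounded,
since the degrees of this bundle are $(\xi-l)\cdot E_\sigma$. The degrees of
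$\OO_{X_0}(-l)$ are bounded from below, so
$\dim\OO/A(l)=-\frac12\,l\cdot(l+K_{X_0})+O(1)$. Adding the two dimensions
gives the statement.
\end{proof}

Let $v$ be an admissible valuation. Blow up its centres until only one
component has positive value. Call this model $Y_0$, this component
$E_{\sigma_0}$ and its value $e_0$. Given $Y_j$, $\sigma_j$ and $e_j$, let
$\beta_j$ be the contact of $v$ at its centre on $Y_j$; put $\beta_j=0$ if the
centre is $E_{\sigma_j}$. If $\beta_j\in(\Q\setminus\Z)e_j$, the Euclidean
algorithm leads to $Y_{j+1}$, $\sigma_{j+1}$ and $e_{j+1}\le e_j/2$. Otherwise
we stop.

We call $(\beta_j)$ the {\em sequence of contacts} of $v$. It is empty if $Y_0$
is never reached, and it may be infinite. Together with the matrix on $X_0$ it
determines the type of $v$ and its contact at every free centre.

\begin{proposition}\label{one}
For one valuation with given Poincar\'e series and given matrix on $X_0$, the
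number of possible sequences of contacts is bounded.
\end{proposition}

\begin{proof}
Fix $\beta_0,\ldots,\beta_{j-1}$. This fixes the graph of $Y_j$ and the matrix
on it. Write $\sigma=\sigma_j$, $m=m_\sigma$, $\beta=\beta_j$, and take $e_j$
as the unit, so that $v(a)=a_\sigma$.

\smallskip
{\em Step 1: there are boundedly many possibilities for $\beta$.}
At most one of them is an integer. Indeed, for integers $\beta<\beta'$ we would
get, after $\beta$ blowing-ups, matched models contradicting
Lemma~\ref{centres}.

Let $\beta\notin\Z$. By (\ref{move}), applied to a curvette $\{y=0\}$ of value
$\beta$, the element $\gamma=m+\beta+\eta_\sigma$ lies in $S\setminus\Z$. Here
$\eta$ depends only on the fixed data. It suffices to show that $\gamma$ is
among boundedly many first elements of the well ordered set $S\setminus\Z$.

The set $W$ of the values $v(R^*)\le2v(a)$, for all curves $R$, has bounded
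cardinality. Indeed, by (\ref{move}) each of them becomes an element of $S$ not
exceeding $3v(a)$ after adding $v(\eta')$ for some $\eta'\in H$, and there are
at most $\dim\OO/A(4a)$ such elements. If $m+\beta\le v(a)$, then all the
elements of $S$ up to $\gamma$ lie in $W$, and we are done.

Let $m+\beta>v(a)$, and let $g$ be a function with $v(g)\notin\Z$ and
$v(g)\le\gamma$. Write $\wt g=D+R$, with $D$ irreducible and $v(D)\notin\Z$.
Put $k=D\cdot E_\sigma$. Either $D=\{y=0\}$, or the Newton polygon of $D$ is
one segment joining $y^k$ to some $x^r$. If $r<k\beta$, then $v(D)=r\in\Z$,
which is excluded. Hence $v(D)\ge k\beta$ and $v(D^*)\ge k(m+\beta)$. Since
$\gamma<2(m+\beta)$, we have $k=1$. So $D$ is a curvette of value $\beta$, and
\begin{equation}\label{low}
v(g)=m+\beta+v(R^*),\qquad 0\le v(R^*)\le v(a).
\end{equation}
Thus $v(g)\in m+\beta+W$, which completes Step~1.

\smallskip
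{\em Step 2: there is a bounded $j_1$ such that, if $j\ge j_1$ and one
possibility $\beta$ lies in $\Q\setminus\Z$, then it is the only one.}
Let $j\ge N$, and let $v$, $v'$ realize $\beta$ and $\beta'\ne\beta$. Since
$G\ne\Z$, we have $\beta'\notin\Z$. The depth of $E_{\sigma_j}$ is at least
$j$, so $m>v(a)$ by (\ref{deep}). Hence (\ref{low}) applies to the least
element of $S\setminus\Z$, for both valuations. This gives
$$
\beta'-\beta=v(R^*)-v'(R'^*),\qquad |\beta'-\beta|\le v(a)<m .
$$
The image of $R$ in $Y_N$ misses $E_{\sigma_N}$, since otherwise
$v(R^*)\ge m_{\sigma_N}e_N>v(a)$. So $v(R^*)=\zeta e_N$, where $\zeta$ is the
coefficient of $E_{\sigma_N}$ in $R^*=\dv g-D-E_\sigma^*$. Modulo $\Z$, the
number $\zeta$ depends only on the fixed data. Therefore
$\beta'-\beta\in\Z e_N$. In particular $\beta'$ is rational, with the same
denominator $n\ge2$ as $\beta$. We may assume that $\beta<\beta'$, and then
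\begin{equation}\label{gap}
\beta'-\beta\ge e_N\ge2^{\,j-N}.
\end{equation}

We now bound this difference from above. Let $E_\tau$ and $E_{\tau'}$ be the
components with index $j+1$ for $v$ and $v'$. Let $C$ and $C'$ be curvettes at
them. If the centre of $v$ is a point of $E_\tau$, take for $C$ a curvette of
maximal value at this point. On $Y_j$ and $Y_j'$ these curves are branches of
types $y^n=x^{n\beta}$ and $y^n=x^{n\beta'}$. Both have intersection number $n$
with $E_\sigma$. So they have the same multiplicities at all the earlier
centres, and the same $\kappa$ in Lemma~\ref{delta}. Moreover,
\begin{equation}\label{dd}
\delta(C_0')-\delta(C_0)=\tfrac12\,n(n-1)(\beta'-\beta),
\end{equation}
and $m_\tau=n^2(m+\beta)$, $m_{\tau'}=n^2(m+\beta')$. Put $w=m_{\tau'}$, so
that $m_\tau<w<2m_\tau$.

From here on the values are measured in the unit $e_{j+1}$. By (\ref{force}),
$J_{C'}(w)\subset J'(w)$. We claim that $J(w)\subset J_C(w)$. Let $v(f)\ge w$.
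If $l(f)_\tau\ge w$, there is nothing to prove. Otherwise $\wt f$ passes
through the centre of $v$, and by (\ref{cost}) it is a curvette $D$ near this
point. If $D=C$, then $f\in J_C(w)$. If $k=D\cdot C$ is finite, the $k$-th
power of the equation of $E_\tau$ lies in the ideal generated by the equations
of $C$ and $D$. So $k\ge\min\{v(C),v(D)\}=v(D)$. The order of $f$ on $C$ is
then $l(f)_\tau+k\ge v(f)\ge w$, which proves the claim.

The ideals $J(w)$ and $J'(w)$ have the same colength. Hence
$h_C(w)\le h_{C'}(w)$, and Lemma~\ref{delta} gives
$\delta(C_0')-\delta(C_0)\le O(1)$. By (\ref{gap}) and (\ref{dd}), $j$ is
bounded. This completes Step~2.

\smallskip
Let $c$ be the bound from Step~1. There are at most $c^{j_1}$ possibilities for
the terms with $j<j_1$. After them the sequence continues in a unique way until
it stops, if it does, and there are at most $c$ possibilities for its last
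term.
\end{proof}

\section{Poincar\'e series almost determines dual graphs}

\begin{theorem}\label{main}
For each resolution graph $\Gamma$ there is a constant $c$ with the following
property. For every $s$ and every series $P$, the collections of $s$ admissible
valuations with Poincar\'e series $P$, on all normal surface germs with graph
$\Gamma$, belong to at most $(s+1)^c$ topological types.
\end{theorem}

\begin{proof}
We attach to such a collection a record consisting of three items.

The first is its matrix on $X_0$. For each possible matrix we fix a test set
$B$ of cardinality bounded in terms of $\Gamma$. The second item is the list of
the sequences of contacts of the valuations $v_k$, $k\in B$. Let $X_1$ be the
model obtained by blowing up the first $N$ point centres of each $v_k$,
$k\in B$ (all of them, if there are fewer). The third item is the combinatorial
type of this sequence of at most $N\cdot\#B$ blowing-ups, together with the
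matrix of the whole collection on $X_1$. By Lemma~\ref{matrix} and
Propositions~\ref{hilb} and~\ref{one}, there are at most $(s+1)^c$ records.

Consider two collections with the same record. The models $X_1$, $X_1'$ are
matched, and hence so are the intermediate ones. Continue to blow up centres,
and suppose that a defect occurs at $q\in E_\tau$. By the first part of
Lemma~\ref{defect}, $q$ is a centre of some $v_k$ with $k\in B$. It is not one
of the first $N$ centres of $v_k$. Being free, it lies only on the component
created by the preceding centre, so $E_\tau$ has depth at least $N$. By the
second part of Lemma~\ref{defect}, $v_k$ and $v_k'$ have different contacts at
$q$ and $q'$. This contradicts the equality of the records. So there are no
defects, and the types coincide.
\end{proof}

\begin{theorem}\label{rational}
If $\Gamma$ is the graph of the minimal resolution of a rational singularity,
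the number of types in Theorem~\ref{main} is bounded by a constant depending
only on $\Gamma$.
\end{theorem}

We assume until the end of the section that $\Gamma$ is such a graph, and begin
with an observation. Let $\uu\in S$ and $h(\uu)\le c$. Blowing up successively
the points where $J=J(\uu)$ is not invertible, we get a model $Y$ with
$J\OO_Y=\OO_Y(-l)$ and $\uu=\vv(l)$. Each blowing-up increases $-l^2$ by at
least $1$. At the end $-l^2$ is the multiplicity of $J\supset\m^c$, so it is at
most $c^2\,{\rm mult}(X)$, and ${\rm mult}(X)$ is determined by $\Gamma$
\cite{Artin}. So the graph of $Y$ and the cycle $l$ belong to a finite set
depending only on $\Gamma$ and $c$. The ideal $J^{+i}(\uu)$ consists of the
elements of $J$ which, as sections of $\OO_Y(-l)$, vanish at the centre of
$v_i$. Hence $\uu^{(i)}$ depends only on this centre.

\begin{lemma}\label{crowd}
For a model $Y$ there is a number $M$, depending only on $\Gamma$ and the graph
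of $Y$, with the following property. Let $I$ be the set of indices of the
valuations centred at free points of a component $E_\sigma$, and let these
valuations have at least $M$ different centres. Then, for any collection
$\{v_i'\}$ with the same series and any cycle $z$ on $X_0'$, the ratio
$v_i'(z)/v_i(E_\sigma)$ is a rational number independent of $i\in I$.
\end{lemma}

\begin{proof}
In this proof ``bounded'' refers to $\Gamma$ and the graph of $Y$. We discard
the indices outside $I$ and take $v_i(E_\sigma)$ as the unit in $G_i$. Put
$F(n)=\{f: l(f)_\sigma\ge n\}$. By (\ref{cost}),
\begin{equation}\label{simul}
\bigcap_{i\in I_1}J_i(n)=F(n)
\quad\mbox{if the $v_i$, $i\in I_1$, have more than $n/m_\sigma$ centres.}
\end{equation}

Let $d$ be the least positive integer with $dE_\sigma^*$ integral. Put
$n_0=dm_\sigma$ and $\uu=(n_0,\ldots,n_0)\in S$. For $M>d$ we have
$J(\uu)=F(n_0)$, so $h(\uu)$ is bounded. Lemma~\ref{coh}, applied to the sum of
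$dE_\sigma^*$ and a curvette, shows that different centres give different
elements $\uu^{(i)}$. Let $Y'$ and $l'$ be the model and the cycle attached
above to $J'(\uu)$. Valuations with different centres on $Y$ then correspond to
valuations with different centres on $Y'$. So there are a component $E_\tau$ of
$Y'$ and a set $I_1\subset I$ such that the $v_i$, $i\in I_1$, have different
centres and the $v_i'$, $i\in I_1$, are centred at different free points of
$E_\tau$. Here $\#I_1$ is as large as we please if $M$ is large. For
$i\in I_1$ one has $v_i'(E_\tau)=\lambda=n_0/l'_\tau$, a number from a fixed
finite set.

Let $F'$ be the filtration defined by $E_\tau$. By (\ref{simul}) for both
collections and the equality of their semigroups,
\begin{equation}\label{FF}
v_i(F(n))=v_i'(F'(n/\lambda))\quad\mbox{for all }i\in I
\mbox{ and all rational }0\le n\le n_2 .
\end{equation}
Here the value of an ideal is the least value of its elements, and $n_2$ is as
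large as we please if $M$ is large. All the integers beyond a bounded one occur
as coefficients at $E_\sigma$ of integral antinef cycles: take the sums of
multiples of two such cycles differing by $E_\sigma$. The same holds for
$E_\tau$. So, by Lemma~\ref{coh}, for $n$ greater than a bounded $n_1$ the left
hand side of (\ref{FF}) is $\lceil n\rceil$, and for $i\in I_1$ the right hand
side is $\lambda\lceil n/\lambda\rceil$. Comparing the jumps we get
$\lambda=1$. Thus $v_i'(F'(n))=n$ for all $i\in I$ and all integers $n$ with
$n_1<n\le n_2$.

Now pass to the smallest model over $X_0'$ containing $E_\tau$. Its other
components have self-intersection numbers at most $-2$. On it $F'(n)$ generates
$\OO(-l_n)$, where $l_n$ is the least integral antinef cycle with coefficient
at least $n$ at $E_\tau$. Put $\theta=E_\tau^*/m_\tau$. For large $M$ there is
an integer $n$ with $n_1<n<n+1\le n_2$ and $n\theta$ integral. By
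(\ref{maxpr}), $l_n=n\theta$ and $l_{n+1}=(n+1)\theta+\varepsilon$, where
$\varepsilon\ge0$ and $\varepsilon_\tau=0$. Hence $v_i'(\theta)=1$ and
$v_i'(\varepsilon)=0$ for all $i\in I$.

Let $T$ be a connected component of the graph with the vertex $\tau$ removed.
Since $\varepsilon\cdot E_\rho\le0$ for $\rho\in T$, the coefficients of
$\varepsilon$ on $T$ are all positive or all zero. In the second case the part
$Z$ of $\theta$ supported on $T$ is integral, and $Z\cdot E_\tau=-Z^2$. Then
$$
p_a(Z+E_\tau)=\tfrac12(K\cdot Z-Z^2)>0,
$$
which is impossible for a rational singularity \cite{Artin}. So
$\varepsilon_\rho>0$, and hence $v_i'(E_\rho)=0$, for all $\rho\ne\tau$. It
follows that $v_i'(E_\tau)=1$ and $v_i'(z)=z_\tau$ for all $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
Fix one collection $\{v_i\}$ with series $P$. By Theorem~\ref{exact} it
suffices to bound, for a fixed large integral cycle $z$ on $X_0$, the number of
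the vectors $\ww=\vv'(z)$ for all the collections $\{v_i'\}$ with this series.
One has $\ww\in S$ and $h(\ww)\le c$, where $c$ depends only on $\Gamma$
and $z$.

For $\uu\in S$ with $h(\uu)\le c$, let $Y$ and $l$ be attached to $J(\uu)$ as
above. Call a component of $Y$ crowded if at least $M$ of its free points are
centres. For each crowded component choose one valuation centred at a free
point of it. For each centre which is not a free point of a crowded component
choose one valuation with this centre. The indices of the chosen valuations
form a set $I(\uu)$ of bounded cardinality, which does not depend on
$\{v_i'\}$.

Let $\uu\le\ww$ and $u_i<w_i$, and let $k\in I(\uu)$ be the index chosen for
the centre of $v_i$ or for its crowded component. In the first case
$\uu^{(k)}=\uu^{(i)}\le\ww$. In the second case, with $E_\sigma$ the crowded
component, $u_k/v_k(E_\sigma)=l_\sigma=u_i/v_i(E_\sigma)$. By
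Lemma~\ref{crowd} we get $u_k<w_k$, and again $\uu^{(k)}\le\ww$. So $\ww$ is
reached from $0$ in at most $c$ steps $\uu\mapsto\uu^{(k)}$ with $k\in I(\uu)$.
This bounds the number of the vectors $\ww$.
\end{proof}

\section{Many collections with the same Poincar\'e series}

The example on $E_8$ from \cite{E8} shows that the constant in
Theorem~\ref{rational} cannot always be $1$. We now show that the theorem fails
without rationality.

\begin{theorem}\label{sharp}
For each $k$ there is a normal surface singularity on which, for every
$s\ge k$, there are $\binom sk$ collections of $s$ divisorial valuations with
the same Poincar\'e series and pairwise different topological types.
\end{theorem}

\begin{proof}
Let $C\subset{\mathbb P}^2$ be an irreducible rational nodal curve with
$g\ge k$ nodes. Let $\Sigma$ consist of the nodes and of a countably infinite
set of smooth points of $C$. At each $p\in\Sigma$ choose local coordinates
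$y,z$ such that $\{z=0\}$ meets $C$ with multiplicity $2$. So this curve is
transversal to both branches at a node, and is simply tangent to $C$ at a
smooth point.

For an integer $b\ge3$ let $v_{p,b}$ be the monomial valuation with $v(y)=1$
and $v(z)=b$. Let ${\mathcal I}_{p,b}(u)$ be its valuation ideals. The local
equation $x$ of $C$ has value $2$, so
$({\mathcal I}_{p,b}(u):x)={\mathcal I}_{p,b}(u-2)$. Hence the colength of
${\mathcal I}_{p,b}(u)\OO_C$ in $\OO_C$ depends only on $b$ and $u$, whether or
not $p$ is a node.

Blow up $r$ very general points of $C$, with $r$ large. On the resulting
surface $Y$, the bundle $L=\OO_Y(-C)|_C$ has degree at least $2g$, so
$H^1(L^n)=0$ for $n\ge1$. Let $(X,0)$ be the normal singularity obtained by
contracting $C$ \cite{Grauert}. The $v_{p,b}$ are divisorial valuations on it.

For every $n\ge1$ and every finite product $I$ of the ideals
${\mathcal I}_{p,b}(u)\OO_C$ we have
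\begin{equation}\label{general}
h^0(L^n\otimes I)=\max\{0,\chi(L^n\otimes I)\}.
\end{equation}
To see this, start from a line bundle $L'$ of high degree, with
$H^1(L'\otimes I)=0$, and subtract general points one at a time. This shows
that the equality holds for some line bundle in each degree, and hence for a
general one. The map sending the $r$ points to $L^n$ dominates the
corresponding component of ${\rm Pic}\,C$, and there are only countably many
pairs $(n,I)$.

Take different points $p_1,\ldots,p_s\in\Sigma$ and put $v_i=v_{p_i,\,i+2}$.
On the germ of $Y$ along $C$ let
${\mathcal J}=\prod_i{\mathcal I}_{p_i,i+2}(w_i)$, so that
$J(\ww)=H^0({\mathcal J})$. Put ${\mathcal J}_n={\mathcal J}\cap\OO_Y(-nC)$.
Then
$$
{\mathcal J}_n/{\mathcal J}_{n+1}=L^n\otimes I_n,\qquad
I_n=\prod_i{\mathcal I}_{p_i,i+2}(w_i-2n)\OO_C,
$$
and $I_n\subset I_{n+1}$. Suppose that $L^n\otimes I_n$ has a non-zero section.
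For $n'>n$ this section embeds $L^{n'-n}$ into $L^{n'}\otimes I_{n'}$ with a
cokernel of finite length, so $H^1(L^{n'}\otimes I_{n'})=0$. By the theorem on
formal functions, $H^1({\mathcal J}_{n+1})=0$. Thus all the sections of
$L^n\otimes I_n$ lift to ${\mathcal J}_n$. The same holds for
${\mathcal J}=\OO_Y$, and therefore
$$
h(\ww)=\sum_{n\ge0}\bigl(h^0(L^n)-h^0(L^n\otimes I_n)\bigr).
$$
Each term depends only on the colength of $I_n$. This is clear for $n=0$ and
follows from (\ref{general}) for $n\ge1$. So the Hilbert function, and with it
the Poincar\'e series, does not depend on the choice of the points $p_i$.

On the other hand, the topological type determines the set of the indices $i$
for which $p_i$ is a node. This can be any subset of $I_0$ with $k$ elements.
\end{proof}

\begin{remark}
These collections remain different if one allows renumbering of the valuations,
since $v_i$ is the only one whose divisor needs exactly $i+2$ blowing-ups of
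the minimal resolution $Y$.
\end{remark}

\end{document}
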